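\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gs}{\sigma}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
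\DeclareMathOperator{\diag}{diag}

\title[Stable periodic solutions: a short proof]{Stable periodic solutions and smooth isochrons for nonlinear Fokker-Planck equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu\c con and Poquet proved that a Fokker-Planck equation with linear mean-field attraction and a small local drift has a stable periodic solution, with a $C^2$ isochron map, whenever the Gaussian average of the drift has a stable limit cycle. Their argument rests on the persistence theorem of Bates, Lu and Zeng. We give a short proof that uses no invariant manifold theory. The orbit comes from Schauder's theorem, the isochron map from the inverse function theorem, and the Floquet projections from the differential of the isochron map. The proof also removes the restriction on the Sobolev index and gives $C^\infty$ regularity.
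\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $K=\diag(k_1,\dots,k_d)$ and $\gs=\diag(\gs_1,\dots,\gs_d)$ have positive diagonal entries, and let $F:\bbR^d\to\bbR^d$ be smooth and bounded, with bounded derivatives of every order. This paper deals with time-periodic solutions, for small $\gd>0$, of
\begin{equation}\label{eq:PDE}
\partial_t u_t=\nabla\cdot(\gs^2\nabla u_t)+\nabla\cdot\Big(K\Big(x-\int_{\bbR^d} y\,u_t(\mathrm dy)\Big)u_t\Big)-\gd\,\nabla\cdot(Fu_t).
\end{equation}
This equation governs the law of the McKean-Vlasov diffusion
\[
\mathrm dX_t=\gd F(X_t)\dd t-K(X_t-\bbE[X_t])\dd t+\sqrt2\,\gs\dd B_t,
\]
which describes one unit in an infinite population of noisy units, each attracted to the population mean.

\subsubsection{Earlier results}
Periodic laws for mean-field diffusions were found by Scheutzow \cite{Sch} for the Brusselator, and by Lu\c con and Poquet \cite{LP20,LPkin} for excitable dynamics such as the FitzHugh-Nagumo model. In \cite{LP}, Lu\c con and Poquet obtained for \eqref{eq:PDE} a periodic solution, a Floquet decomposition of the linearized dynamics in weighted Sobolev spaces of negative order, and a $C^2$ isochron map. They use these properties in \cite{LPb} to follow the system of $N$ particles over times of order $N$.

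The proof in \cite{LP} checks the hypotheses of the theorem of Bates, Lu and Zeng \cite{BLZ} on approximately invariant manifolds, which supplies the orbit and its stable foliation. It then uses the Floquet theory of parabolic equations, and reaches the regularity of the isochron map by showing that the first two derivatives of the iterated period map converge. The regularity of isochron maps is also studied by Adams \cite{Ad}, for evolution equations that are assumed to have a stable normally hyperbolic manifold. We know of no other proof of the results of \cite{LP}.

\subsubsection{The aim of this paper}
We prove both main theorems of \cite{LP} from textbook tools: Gr\"onwall's lemma, It\^o's formula, interpolation, Schauder's fixed point theorem, the spectral theory of compact operators and the inverse function theorem. We use no result of \cite{LP}, no theorem on invariant manifolds or foliations, and no sectoriality.

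\subsection{Slow-fast viewpoint}
As in \cite{LP}, we split $u_t$ into its mean $m_t$ and its centered version $p_t=u_t(\cdot+m_t)$. Write $F_m=F(\cdot+m)$, $\langle p,f\rangle=\int pf$ and $\cL p=\nabla\cdot(\gs^2\nabla p+Kx\,p)$. In terms of $\mu_t=(p_t,m_t)$, equation \eqref{eq:PDE} reads
\begin{equation}\label{eq:syst}
\partial_tp_t=\cL p_t+\gd G_1(\mu_t),\qquad \dot m_t=\gd G_2(\mu_t),
\end{equation}
where $G=(G_1,G_2)$ is given by
\[
G_1(p,m)=-\nabla\cdot\big(p\,(F_m-\langle p,F_m\rangle)\big),\qquad G_2(p,m)=\langle p,F_m\rangle .
\]
The operator $\cL$ drives $p_t$ towards the centered Gaussian density $\rho$ with covariance $\gs^2K^{-1}$. So $m_t$ should follow, in the slow time $\gd t$, the flow $\varphi$ of
\begin{equation}\label{eq:averaged}
\dot z=\bar F(z),\qquad \bar F(z)=\langle\rho,F_z\rangle .
\end{equation}
The following is assumed throughout.

\medskip\noindent
\textbf{Hypothesis (H).} \emph{Equation \eqref{eq:averaged} has a nonconstant periodic solution $\ga$, of minimal period $T_\ga$, and the powers of $\pi=D\varphi_{T_\ga}(\ga_0)$ converge to a projection $P^c$ onto $\bbR\dot\ga_0$.}
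\medskip

The stability assumption of \cite[Section 1.4]{LP} implies (H). Indeed it provides a projection $P^c$ onto $\bbR\dot\ga_0$ such that $\pi^n(I-P^c)$ decays exponentially, and $\pi\dot\ga_0=\dot\ga_0$.

\subsection{Weighted Sobolev norms}
We work in the spaces of \cite{LP}. Let $w_\theta(x)=\exp(-\frac\theta2\sum_ik_ix_i^2/\gs_i^2)$ and $L^2_\theta=L^2(w_\theta\dd x)$. For $\theta\in(0,1]$, let $(\psi_l)_{l\in\bbN^d}$ be the orthonormal basis of Hermite polynomials of $L^2_\theta$, and put $\lambda_l=\theta\sum_ik_il_i$. For $r\ge0$, the space $H^r_\theta$ consists of the functions $f=\sum_lf_l\psi_l$ with
\[
\|f\|_{H^r_\theta}^2=\sum_l(\theta\Tr K+\lambda_l)^rf_l^2<\infty .
\]
Its dual is $H^{-r}_\theta$, for the pairing that extends $\langle p,f\rangle=\int pf$. In particular $H^{-0}_\theta$ stands for $L^2_{-\theta}$. As in \cite[Remark 1.3]{LP}, states have mass one and tangent vectors have mass zero. They belong respectively to
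\begin{align*}
X^r_\theta&=\{(p,m)\in H^{-r}_\theta\times\bbR^d:\ \langle p,1\rangle=1\},\\
E^r_\theta&=\{(\eta,\zeta)\in H^{-r}_\theta\times\bbR^d:\ \langle \eta,1\rangle=0\}.
\end{align*}
We write $\|\cdot\|_{r,\theta}$ for the norm of $H^{-r}_\theta$ and for that of $H^{-r}_\theta\times\bbR^d$. Three standard facts will be used.

\begin{enumerate}
\item[(S1)] Let $Qf=f-f_0\psi_0$. Since $\partial_i\psi_l=\gs_i^{-1}\sqrt{\theta k_il_i}\,\psi_{l-e_i}$, the seminorms $\|Qf\|_{H^{r+1}_\theta}$ and $\|\nabla f\|_{H^r_\theta}$ are equivalent. For $n\in\bbN$, $H^n_\theta$ is, with an equivalent norm, the space of functions whose derivatives of order at most $n$ lie in $L^2_\theta$ (see \cite[Chapter 1]{Bog}).

\item[(S2)] The $H^r_\theta$ are weighted $\ell^2$ spaces, so they interpolate \cite[Chapter 5]{BL}. An operator of norm $M_i$ from $H^{r_i}_\theta$ to $H^{s_i}_\theta$, for $i=0,1$, has norm at most $M_0^{1-\chi}M_1^\chi$ from $H^{(1-\chi)r_0+\chi r_1}_\theta$ to $H^{(1-\chi)s_0+\chi s_1}_\theta$, for $\chi\in[0,1]$. With the Leibniz rule, this gives $\|gf\|_{H^r_\theta}\le C\|g\|_{C^n_b}\|f\|_{H^r_\theta}$ for any integer $n\ge r$.

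\item[(S3)] The inclusions $L^2_{-1}\subset H^{-r}_\theta\subset H^{-(r+1)}_\theta$ are continuous and dense, and the second is compact. Indeed they are the adjoints of the dense inclusions $H^r_\theta\subset L^2_1$ and $H^{r+1}_\theta\subset H^r_\theta$. Applying the projection $\eta\mapsto\eta-\langle\eta,1\rangle\rho$, we get the same properties for $E^0_1\subset E^r_\theta\subset E^{r+1}_\theta$.
\end{enumerate}

The semigroup $e^{t\cL}$ is the adjoint of the Ornstein-Uhlenbeck semigroup
\begin{equation}\label{eq:Mehler}
P_tf(x)=\bbE\Big[f\big(e^{-tK}x+(I-e^{-2tK})^{1/2}Z\big)\Big],\qquad Z\sim\rho .
\end{equation}
A single estimate on it will be enough. Put $\omega=\frac12\min_ik_i$.

\begin{proposition}\label{prop:OU}
Let $\theta\in(0,1]$ and $r,a\ge0$. Then $e^{t\cL}$ is a strongly continuous semigroup on $H^{-r}_\theta$ that preserves mass and fixes $\rho$. There is a constant $C$ such that, for $t>0$ and $\eta\in H^{-(r+a)}_\theta$ with $\langle\eta,1\rangle=0$,
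\begin{equation}\label{eq:OU}
\|e^{t\cL}\eta\|_{r,\theta}\le C\,t^{-a/2}e^{-\omega t}\|\eta\|_{r+a,\theta}.
\end{equation}
\end{proposition}

\subsection{Main results}
Let $A(p,m)=(\cL p,0)$, so that $e^{tA}(p,m)=(e^{t\cL}p,m)$. A solution of \eqref{eq:syst} always means a mild solution, that is, a continuous path in $X^r_\theta$ with
\begin{equation}\label{eq:mild}
\mu_t=e^{tA}\mu_0+\gd\int_0^te^{(t-s)A}G(\mu_s)\dd s .
\end{equation}
Smooth means $C^\infty$ in the sense of Fr\'echet. We first record the local theory.

\begin{proposition}\label{prop:flow}
Let $\gd>0$, $\theta\in(0,1]$ and $r,a\ge0$.
\begin{enumerate}
\item Each $\mu\in X^r_\theta$ is the initial value of a unique maximal solution $T^t\mu$, which is global unless it becomes unbounded in finite time. For $t_1>0$, the set of $\mu$ whose solution exists on $[0,t_1]$ is open, and $\mu\mapsto(T^t\mu)_{t\le t_1}$ is smooth from this set to $C([0,t_1],X^r_\theta)$.
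\item Let $\cK\subset X^0_1$ be a compact set whose points have global solutions that stay in $\cK$. For $t>0$, the map $T^t$ is smooth from a neighborhood of $\cK$ in $X^{r+a}_\theta$ into $X^r_\theta$. Moreover
\begin{equation}\label{eq:smoothing}
\|DT^t(\mu)\nu\|_{r,\theta}\le Ct^{-a/2}\|\nu\|_{r+a,\theta}\qquad(\mu\in\cK,\ \nu\in E^{r+a}_\theta,\ 0<t\le1).
\end{equation}
\end{enumerate}
\end{proposition}

The first main result gives the periodic solution and its linear stability.

\begin{theorem}\label{th:Gamma}
There are constants $\gd_0,c>0$ such that, for $\gd\in(0,\gd_0)$, the system \eqref{eq:syst} has a nonconstant periodic solution $\Gamma_t=(q_t,\gamma_t)$, of minimal period $T_\gd$, with the following properties for all $r\ge0$ and $\theta\in(0,1]$.

Each $q_t$ is a centered probability density, and $\Gamma\in C^\infty(\bbR,X^r_\theta)$. Put $\Phi_{u+t,u}=DT^t(\Gamma_u)$ and $\lambda_\gd=c\gd$. There are projections $\Pi^c_u$ of $E^r_\theta$ onto $\bbR\dot\Gamma_u$, smooth in operator norm and $T_\gd$-periodic in $u$, such that, with $\Pi^s_u=I-\Pi^c_u$,
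\begin{equation}\label{eq:commute}
\Pi^\iota_{u+t}\Phi_{u+t,u}=\Phi_{u+t,u}\Pi^\iota_u\qquad(\iota=c,s).
\end{equation}
They are compatible with the inclusions $E^r_\theta\subset E^{r+a}_\theta$. For each $a\ge0$ there is $C=C(\gd,r,\theta,a)$ such that, for all $u\in\bbR$, $t>0$ and $\nu\in E^{r+a}_\theta$,
\begin{gather}
C^{-1}\|\Pi^c_u\nu\|_{r,\theta}\le\|\Phi_{u+t,u}\Pi^c_u\nu\|_{r,\theta}\le C\|\Pi^c_u\nu\|_{r,\theta},\label{eq:center}\\
\|\Phi_{u+t,u}\Pi^s_u\nu\|_{r,\theta}\le Ct^{-a/2}e^{-\lambda_\gd t}\|\Pi^s_u\nu\|_{r+a,\theta},\label{eq:stable}\\
\|\Phi_{u+t,u}\nu\|_{r,\theta}\le C\big(1+t^{-a/2}e^{-\lambda_\gd t}\big)\|\nu\|_{r+a,\theta}.\label{eq:bounded}
\end{gather}
\end{theorem}

The second gives nonlinear stability and the isochron map. Let $\cM=\{\Gamma_t:t\in\bbR\}$.

\begin{theorem}\label{th:Theta}
Let $\gd\in(0,\gd_0)$, $r\ge0$ and $\theta\in(0,1]$. There are a forward invariant neighborhood $\cW$ of $\cM$ in $X^r_\theta$, a smooth map $\Theta:\cW\to\bbR/T_\gd\bbZ$ and a constant $C=C(\gd,r,\theta)$ such that, for $\mu\in\cW$ and $t\ge0$,
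\begin{gather}
\Theta(T^t\mu)=\Theta(\mu)+t\mod T_\gd,\label{eq:equivariance}\\
\|T^t\mu-\Gamma_{\Theta(\mu)+t}\|_{r,\theta}\le Ce^{-\lambda_\gd t}\|\mu-\Gamma_{\Theta(\mu)}\|_{r,\theta},\label{eq:attraction}\\
\|D^2\Theta(\mu)-D^2\Theta(\Gamma_{\Theta(\mu)})\|\le C\|\mu-\Gamma_{\Theta(\mu)}\|_{r,\theta}.\label{eq:D2}
\end{gather}
The norm on the left of \eqref{eq:D2} is that of bilinear forms on $E^r_\theta$.
\end{theorem}

\begin{rem}
These statements contain Theorems 1.4 and 1.6 of \cite{LP}, including the independence of $\gd_0$ from $r$ and $\theta$. There, $r$ has to be at least some $r_0>0$, the maps $\Gamma$ and $\Theta$ are $C^2$, and the projections are $C^1$.
\end{rem}

\subsection{A periodic orbit and the powers of its monodromy operator}
Both theorems will follow from the next proposition. It is the only place where $\gd$ has to be small.

\begin{proposition}\label{prop:orbit}
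There are $\gd_0,C_0>0$ and $\kappa\in(0,1)$ such that the following holds for $\gd\in(0,\gd_0)$.
\begin{enumerate}
\item The system \eqref{eq:syst} has a periodic solution $\Gamma=(q,\gamma)\in C^\infty(\bbR,X^0_1)$, of minimal period $T_\gd\le2T_\ga/\gd$. Each $q_t$ is a centered probability density, $\dot\Gamma$ does not vanish, and
\begin{equation}\label{eq:close}
|\gd T_\gd-T_\ga|+\|q_t-\rho\|_{0,1}+|\gamma_t-\ga_{\gd t}|\le C_0\gd\qquad(0\le t\le T_\gd).
\end{equation}
\item Let $U=DT^{T_\gd}(\Gamma_0)$. For all $r\ge0$ and $\theta\in(0,1]$ there are a bounded projection $\Pi$ of $E^r_\theta$ onto $\bbR\dot\Gamma_0$ and a constant $C=C(\gd,r,\theta)$ such that
\begin{equation}\label{eq:powers}
\|U^n-\Pi\|_{\cB(E^r_\theta)}\le C\kappa^n\qquad(n\ge0).
\end{equation}
\end{enumerate}
\end{proposition}

Three choices keep the argument short. First, existence is separated from stability. We look for a fixed point among probability densities and treat the period as one of the unknowns, so no return time has to be constructed or differentiated. Second, the perturbative estimates are made only in the smallest space $X^0_1$. Compactness and density then carry the spectral gap to all the other spaces. Third, the isochron map is built before the projections, which are read off from its differential.

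The devices we combine have a history. Topological fixed point theorems were used to find periodic laws in \cite{Sch}, and recently in \cite{HHTY} for the Poincar\'e map of a nonlocal continuity equation. The comparison of the spectra of one operator on two spaces is classical, see \cite{HT} and \cite[Section 4.2]{Dav}. Applying the inverse function theorem on a space of sequences is Irwin's approach to stable manifolds \cite{Irw}, see also \cite{Wel}. That a linearly stable cycle has an asymptotic phase is likewise classical \cite{Guc,Hen}. Finally, the estimates of Lemma~\ref{lem:averaging} are of the same kind as those in \cite[Section 3]{LP}.

\subsection{Structure of the paper}
Section~\ref{sec:flow} contains the local theory and Section~\ref{sec:orbit} the proof of Proposition~\ref{prop:orbit}. We prove Theorem~\ref{th:Theta} for the resulting orbit in Section~\ref{sec:Theta}, and deduce Theorem~\ref{th:Gamma} in Section~\ref{sec:Gamma}. Proposition~\ref{prop:OU} is proved in Appendix~\ref{app:OU}.

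\section{Proof of Proposition~\ref{prop:flow}}\label{sec:flow}

The argument is the usual one for semilinear equations. Here and in Section~\ref{sec:Theta} we use the omega lemma of calculus \cite[Section 2.4]{AMR}: if $J$ is a compact metric space and $g$ is a smooth map from an open subset $O$ of a Banach space to a Banach space $V$, then $y\mapsto g\circ y$ is smooth from $C(J,O)$ to $C(J,V)$, and its derivative is computed pointwise.

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
\textit{Proof of (1).} For each $n$, the map $m\mapsto F_m$ is smooth from $\bbR^d$ to $C^n_b$, and it is bounded together with its derivatives. By (S1) and (S2), $G$ is a sum of bounded multilinear expressions in $p$ and $F_m$. Hence $G:X^r_\theta\to E^{r+1}_\theta$ is smooth, and $G$ and $DG$ are bounded, uniformly in $m$, when $p$ stays in a bounded set.

Put $(\cI g)_t=\int_0^te^{(t-s)A}g_s\dd s$. By \eqref{eq:OU} with $a=1$, the operator $\cI$ maps $C([0,t_1],E^{r+1}_\theta)$ to $C([0,t_1],E^r_\theta)$. If both supremum norms are weighted by $e^{-bt}$, with $b\ge0$, its norm is at most
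\[
C\int_0^{t_1}(1+s^{-1/2})e^{-bs}\dd s .
\]
This is small when $t_1$ is small. So the contraction principle solves \eqref{eq:mild} uniquely, for a time that is uniform over bounded sets of initial data. This proves the first assertion.

The integral is also small when $b$ is large. So along any solution on $[0,t_1]$, the derivative of the smooth map $y\mapsto y-\gd\,\cI(G\circ y)$ is invertible. By \eqref{eq:mild}, this map sends the solution to the path $(e^{tA}\mu_0)_{t\le t_1}$, which is a continuous affine function of $\mu_0$. The inverse function theorem gives the second assertion. By uniqueness, a solution in one of our spaces is also the solution in any larger one.

\medskip\noindent
\textit{Proof of (2).} Suppose first that $a\le\frac12$. By (1), the path $(G(T^s\mu))_{s\le t}$ in $E^{r+a+1}_\theta$ depends smoothly on $\mu\in X^{r+a}_\theta$ near $\cK$. For $t\le1$ its derivative is bounded on $\cK$, by compactness. By \eqref{eq:OU}, the norm of $e^{sA}$ is at most $C(1+s^{-a/2})$ from $E^{r+a}_\theta$ to $E^r_\theta$, and at most $C(1+s^{-3/4})$ from $E^{r+a+1}_\theta$ to $E^r_\theta$. The latter bound is locally integrable. Hence the right side of \eqref{eq:mild} is a smooth function of the initial value with values in $X^r_\theta$, and \eqref{eq:smoothing} holds. For general $a$, write $T^t=(T^{t/j})^j$ with $j\ge2a$, and gain $a/j$ at each step.
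\end{proof}

\section{Proof of Proposition~\ref{prop:orbit}}\label{sec:orbit}

In this section $\|\cdot\|=\|\cdot\|_{0,1}$, and constants do not depend on $\gd$ until Step 4. Let $\cP$ be the set of probability densities $p$ with $\|p-\rho\|\le1$.

\begin{lemma}\label{lem:positive}
If $(p_t,m_t)$ is a solution in $X^0_1$ with $p_0\in\cP$, then every $p_t$ is a probability density.
\end{lemma}

\begin{proof}
We work on a compact time interval. Put $g_t=\gd F_{m_t}-\dot m_t$, and let $\tilde p_t$ be the law of the solution of
\[
\mathrm dY_t=(g_t(Y_t)-KY_t)\dd t+\sqrt2\,\gs\dd B_t,\qquad Y_0\sim p_0 .
\]
For $f\in C^\infty_b$, It\^o's formula for $s\mapsto P_{t-s}f(Y_s)$ gives
\[
\langle\tilde p_t,f\rangle=\langle p_0,P_tf\rangle+\int_0^t\langle\tilde p_s,g_s\cdot\nabla P_{t-s}f\rangle\dd s .
\]
By \eqref{eq:mild}, $p_t$ satisfies the same identity. The total variation norm $\Delta_t$ of $p_t-\tilde p_t$ is bounded, because $L^2_{-1}\subset L^1$. By \eqref{eq:gradient}, $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$. Hence $\Delta_t\le C\int_0^t(t-s)^{-1/2}\Delta_s\dd s$. For large $b$ this gives $\sup_te^{-bt}\Delta_t\le\frac12\sup_te^{-bt}\Delta_t$, so $\Delta=0$.
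\end{proof}

\begin{lemma}\label{lem:averaging}
For $\gd$ small enough, the solution $(p_t,m_t)$ starting from any $\mu\in\cP\times\bbR^d$ is global, and
\begin{equation}\label{eq:fast}
\|p_t-\rho\|\le C(e^{-\omega t}+\gd)\qquad(t\ge0).
\end{equation}
Let $\nu\in E^0_1$ with $\|\nu\|\le1$, and put $\nu_t=(\eta_t,\zeta_t)=DT^t(\mu)\nu$. For each $S>0$ there is $C_S$, independent of $\mu$ and $\nu$, such that for $0\le t\le S/\gd$,
\begin{gather}
\|\eta_t\|\le C_S(e^{-\omega t}+\gd),\label{eq:fastlin}\\
|m_t-\varphi_{\gd t}(m_0)|+|\zeta_t-D\varphi_{\gd t}(m_0)\zeta_0|\le C_S\gd .\label{eq:slow}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:positive}, $|\langle p_t,F_{m_t}\rangle|\le\|F\|_\infty$. Hence $|\dot m_t|\le C\gd$ and $\|G_1(p_t,m_t)\|_{1,1}\le C\|p_t\|$. Since $s^{-1/2}e^{-\omega s}$ is integrable on $(0,\infty)$, \eqref{eq:OU} and \eqref{eq:mild} give
\[
\|p_t-\rho\|\le Ce^{-\omega t}+C\gd\sup_{s\le t}\|p_s\| .
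\]
For $C\gd\le\frac12$ this bounds $\|p_t\|$ uniformly. Global existence and \eqref{eq:fast} follow.

In particular $DG(p_t,m_t):E^0_1\to E^1_1$ is uniformly bounded. Put $y_t=\sup_{s\le t}\|\nu_s\|$. Differentiating \eqref{eq:mild} with respect to the initial value, we get
\[
\|\eta_t\|\le Ce^{-\omega t}+C\gd y_t,\qquad|\zeta_t|\le1+C\gd\int_0^ty_s\dd s .
\]
For small $\gd$ this gives $y_t\le C+C\gd\int_0^ty_s\dd s$. So $y_t\le C_S$ for $t\le S/\gd$, and \eqref{eq:fastlin} follows.

Finally,
\begin{align*}
\dot m_t&=\gd\bar F(m_t)+\gd\langle p_t-\rho,F_{m_t}\rangle,\\
\dot\zeta_t&=\gd D\bar F(m_t)\zeta_t+\gd\langle p_t-\rho,DF_{m_t}\rangle\zeta_t+\gd\langle\eta_t,F_{m_t}\rangle .
\end{align*}
By \eqref{eq:fast} and \eqref{eq:fastlin}, the terms containing $p_t-\rho$ or $\eta_t$ have norm at most $C_S\gd$ in $L^1([0,S/\gd])$. The field $\gd\bar F$ has Lipschitz constant $C\gd$, so Gr\"onwall's lemma gives the bound on $m_t$ in \eqref{eq:slow}. We can then replace $D\bar F(m_t)$ by $D\bar F(\varphi_{\gd t}(m_0))$ in the second equation, at the cost of another error of the same size. Gr\"onwall's lemma now gives the bound on $\zeta_t$.
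\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]~\\
\textbf{Step 1: existence.} The differential of $(\tau,z)\mapsto\varphi_\tau(z)-z$ at $(T_\ga,\ga_0)$ is $(s,\zeta)\mapsto s\dot\ga_0+(\pi-I)\zeta$. It is onto, because $\pi-I$ is invertible on $\ker P^c$ by (H). So there are a closed ball $B\subset\bbR^d$ centered at $0$ and a smooth map $\xi\mapsto(\tau_\xi,z_\xi)$ on $B$ such that
\[
(\tau_0,z_0)=(T_\ga,\ga_0),\qquad \tfrac12T_\ga\le\tau_\xi\le2T_\ga,\qquad\varphi_{\tau_\xi}(z_\xi)=z_\xi+\xi .
\]
For $(p,\xi)\in\cP\times B$, let $(p_t,m_t)=T^t(p,z_\xi)$ and define
\[
\Xi(p,\xi)=\big(p_{\tau_\xi/\gd},\ \varphi_{\tau_\xi}(z_\xi)-m_{\tau_\xi/\gd}\big).
\]
The first component is a probability density, and $\|\Xi(p,\xi)-(\rho,0)\|\le C\gd$ by Lemma~\ref{lem:averaging}. So $\Xi$ maps $\cP\times B$ into itself when $\gd$ is small. The set $\cP$ is convex, closed and bounded in $L^2_{-1}$. It is therefore weakly compact in this space, and compact in $H^{-1}_1$ by (S3). The map $\Xi$ is continuous for the topology of $H^{-1}_1\times\bbR^d$, by Proposition~\ref{prop:flow}(1) applied in $X^1_1$. By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. Let $(p,\xi)$ be one.

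At this point $p_{\tau_\xi/\gd}=p$ and $m_{\tau_\xi/\gd}=\varphi_{\tau_\xi}(z_\xi)-\xi=z_\xi$. So $\Gamma_t=(q_t,\gamma_t)=T^t(p,z_\xi)$ has period $T_\gd=\tau_\xi/\gd$, and we extend it periodically to $t\in\bbR$. By periodicity, \eqref{eq:fast} gives $\|q_t-\rho\|\le C\gd$. Since $|\xi|\le C\gd$, the rest of \eqref{eq:close} follows from \eqref{eq:slow}. For small $\gd$, \eqref{eq:close} shows that $\gamma_t\ne\gamma_0$ on $[T_\gd/3,T_\gd/2]$. This interval contains a multiple of $T_\gd/j$ for every integer $j\ge2$. Hence $\Gamma$ is not constant and $T_\gd$ is its minimal period.

\medskip\noindent
\textbf{Step 2: regularity in time.} For $\theta=1$ we have $P_t\psi_l=e^{-\lambda_lt}\psi_l$. So $A$ is a continuous affine map from $X^0_1$ to $E^2_1$, and testing \eqref{eq:mild} against each $\psi_l$ gives
\begin{equation}\label{eq:strong}
\Gamma_t-\Gamma_0=\int_0^t\big(A\Gamma_s+\gd G(\Gamma_s)\big)\dd s\quad\text{in }E^2_1 .
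\end{equation}
Thus if $\Gamma$ is $C^j$ in $X^0_1$, it is $C^{j+1}$ in $X^2_1$. But $\Gamma=T^{T_\gd}\circ\Gamma$, and $T^{T_\gd}$ is smooth from a neighborhood of $\cM$ in $X^2_1$ into $X^0_1$, by Proposition~\ref{prop:flow}(2). So $\Gamma$ is $C^{j+1}$ in $X^0_1$, and by induction it is smooth. Differentiating $\Gamma_{u+t}=T^t\Gamma_u$ in $u$, we obtain
\begin{equation}\label{eq:tangent}
\Phi_{u+t,u}\dot\Gamma_u=\dot\Gamma_{u+t}.
\end{equation}
Since $\Gamma$ is periodic and not constant, it follows that $\dot\Gamma$ never vanishes. Testing \eqref{eq:strong} against $x_i$ gives $\frac{\mathrm d}{\mathrm dt}\langle q_t,x_i\rangle=-k_i\langle q_t,x_i\rangle$, so $q_t$ is centered by periodicity. This proves (1).

\medskip\noindent
\textbf{Step 3: contraction modulo the tangent, in $E^0_1$.} Let $v=\dot\Gamma_0/\|\dot\Gamma_0\|$, so that $Uv=v$. Consider the rank one operator $R(\eta,\zeta)=(0,P^c\zeta)$, and put $\gep=(2+4\|R\|)^{-1}$. Since $U^N=DT^{NT_\gd}(\Gamma_0)$, Lemma~\ref{lem:averaging} with $S=2NT_\ga$ and \eqref{eq:close} give
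\[
\|U^N-R\|\le\|\pi^N-P^c\|+C_N\gd\qquad(N\ge1).
\]
By (H), we can fix $N$, and then $\gd_0$, so that the right side is at most $\gep$ for $\gd<\gd_0$. This is the last condition on $\gd_0$.

Now $\|Rv\|\ge\|U^Nv\|-\gep\ge\frac12$. Since $R$ has rank one, each $\nu\in E^0_1$ satisfies $R\nu=sRv$ for some $s\in\bbR$ with $|s|\le2\|R\|\|\nu\|$. Then $U^N\nu-sv=(U^N-R)(\nu-sv)$, and therefore
\begin{equation}\label{eq:half}
\dist_{E^0_1}(U^N\nu,\bbR v)\le\gep(1+2\|R\|)\|\nu\|=\tfrac12\|\nu\| .
\end{equation}

\medskip\noindent
\textbf{Step 4: passage to $E^r_\theta$.} By Proposition~\ref{prop:flow}(2), $U$ is bounded from $E^{r+1}_\theta$ to $E^r_\theta$. By (S3), it is compact on $E^r_\theta$. So is the operator $\hat U$ that it induces on $E^r_\theta/\bbR v$.

Let $z\ne0$ be in the complex spectrum of $\hat U$. By compactness, $z$ is an eigenvalue of the adjoint. So there is a nonzero continuous linear map $\ell:E^r_\theta\to\bbC$ with $\ell(v)=0$ and $\ell\circ U=z\ell$. Let $M$ be the norm of its restriction to $E^0_1$. Since $E^0_1$ is continuously and densely included in $E^r_\theta$, we have $0<M<\infty$. By \eqref{eq:half},
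\[
|z|^N|\ell(\nu)|=|\ell(U^N\nu)|\le\tfrac12M\|\nu\|\qquad(\nu\in E^0_1),
\]
so $|z|^N\le\frac12$.

Fix $\kappa\in(2^{-1/N},1)$. The spectral radius formula gives $\dist_{E^r_\theta}(U^n\nu,\bbR v)\le C\kappa^n\|\nu\|_{r,\theta}$. Since $U-I$ vanishes on $\bbR v$, we get $\|U^{n+1}-U^n\|_{\cB(E^r_\theta)}\le C\kappa^n$. Hence $U^n$ converges to an operator $\Pi$ satisfying \eqref{eq:powers}. This operator fixes $v$ and has range in $\bbR v$, so it is a projection onto $\bbR v$.
\end{proof}

\section{Proof of Theorem~\ref{th:Theta}}\label{sec:Theta}

Let $\Gamma$, $\kappa$, $U$ and $\Pi$ be as in Proposition~\ref{prop:orbit}. Put $\beta=\sqrt\kappa$, $c=-\log\beta/(4T_\ga)$ and $\lambda_\gd=c\gd$, so that $\kappa<\beta\le e^{-2\lambda_\gd T_\gd}$. We fix $\gd$, $r$ and $\theta$, allow constants to depend on them, and write $X$, $E$, $\|\cdot\|$ for $X^r_\theta$, $E^r_\theta$, $\|\cdot\|_{r,\theta}$.

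\begin{proof}[Proof of Theorem~\ref{th:Theta}]
The period map $\Psi=T^{T_\gd}$ fixes every $\Gamma_u$. Let $\cA$ be the set of $\mu\in X$ whose solution is global and for which $\Psi^n\mu$ converges to a point of $\cM$. Since $T_\gd$ is the minimal period, the formula
\begin{equation}\label{eq:defTheta}
\Gamma_{\Theta(\mu)}=\lim_{n\to\infty}\Psi^n\mu
\end{equation}
defines a map $\Theta:\cA\to\bbR/T_\gd\bbZ$. As $T^t$ is continuous and commutes with $\Psi$, the set $\cA$ is forward invariant and \eqref{eq:equivariance} holds on it. Conversely, if $T^t\mu\in\cA$, then $\Psi^n\mu\in\cA$ for large $n$, so $\mu\in\cA$.

\medskip\noindent
\textbf{Step 1: the phase near $\Gamma_0$.} Let $\cY$ be the Banach space of sequences $x=(x_n)_{n\ge0}$ in $E$ with $\sup_n\beta^{-n}\|x_n\|<\infty$. For $(u,x)$ near $0$ in $\bbR\times\cY$, put
\[
\Lambda(u,x)=\Big(\Gamma_u+x_0,\ \big(\Gamma_u+x_{n+1}-\Psi(\Gamma_u+x_n)\big)_{n\ge0}\Big).
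\]
The equation $\Lambda(u,x)=(\mu,0)$ says that $\Psi^n\mu=\Gamma_u+x_n$ for all $n$.

The map $\Lambda$ is smooth with values in $X\times\cY$. To see this, write $\Psi(\Gamma_u+\nu)-\Gamma_u=L(u,\nu)\nu$, where $L(u,\nu)=\int_0^1D\Psi(\Gamma_u+s\nu)\dd s$ is smooth. By the omega lemma with $J=\bbN\cup\{\infty\}$, the map $(u,x)\mapsto(L(u,x_n))_n$ is smooth into $\ell^\infty(\cB(E))$. This space acts on $\cY$ by a bounded bilinear map, which proves the claim.

The differential of $\Lambda$ at $0$ is
\[
(s,x)\mapsto\big(s\dot\Gamma_0+x_0,\ (x_{n+1}-Ux_n)_{n\ge0}\big).
\]
It takes the value $(\nu,y)\in E\times\cY$ exactly when $x_n=U^n\nu-s\dot\Gamma_0+\sum_{j<n}U^{n-1-j}y_j$ for all $n$. We rewrite this as
\begin{multline*}
x_n=\Big[\Pi\Big(\nu+\sum_{j\ge0}y_j\Big)-s\dot\Gamma_0\Big]\\
+(U^n-\Pi)\nu+\sum_{j<n}(U^{n-1-j}-\Pi)y_j-\Pi\sum_{j\ge n}y_j .
\end{multline*}
The second line is $O(\beta^n)$, by \eqref{eq:powers} and $\kappa<\beta$. So $x\in\cY$ if and only if the bracket vanishes, and this happens for exactly one $s$. Hence $D\Lambda(0)$ is an isomorphism.

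By the inverse function theorem, $\Lambda(u,x)=(\mu,0)$ has a solution $(u(\mu),x(\mu))$ that vanishes at $\mu=\Gamma_0$ and is smooth and Lipschitz on an open ball $\cV$ around $\Gamma_0$. Therefore $\cV\subset\cA$, the map $\Theta=u\bmod T_\gd$ is smooth on $\cV$, and
\begin{equation}\label{eq:discrete}
\|\Psi^n\mu-\Gamma_{\Theta(\mu)}\|\le C\beta^n\|\mu-\Gamma_0\|\qquad(\mu\in\cV,\ n\ge0).
\end{equation}

\medskip\noindent
\textbf{Step 2: transport along the flow.} If $\mu\in\cA$, then $T^t\mu\in\cV$ for some $t$. The same holds, with the same $t$, near $\mu$. So $\cA$ is open, and $\Theta=\Theta\circ T^t-t$ is smooth on $\cA$.

The function $h(\mu)=\|\mu-\Gamma_{\Theta(\mu)}\|$ is continuous on $\cA$ and vanishes on $\cM$. Since $\cM$ is compact, there is $\gep_0>0$ such that the $\gep_0$-neighborhood of $\cM$ lies in $\cA$, and such that $D^3\Theta$ and the derivative of $\mu\mapsto(T^t\mu)_{t\le T_\gd}$ are bounded on it. When $h(\mu)<\gep_0$, the mean value inequality on the segment from $\Gamma_{\Theta(\mu)}$ to $\mu$ gives \eqref{eq:D2}, and also
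\begin{equation}\label{eq:oneperiod}
h(T^t\mu)\le Ch(\mu)\qquad(0\le t\le T_\gd).
\end{equation}

Let $h(\mu)<\gep$, with $\gep\in(0,\gep_0)$ small enough, and choose $s\in[0,T_\gd)$ with $\Theta(\mu)+s=0$. By \eqref{eq:oneperiod}, $\|T^s\mu-\Gamma_0\|\le Ch(\mu)$, so $T^s\mu\in\cV$. Then \eqref{eq:discrete} gives $h(T^{s+nT_\gd}\mu)\le C\beta^nh(\mu)<\gep_0$ for all $n$. Using \eqref{eq:oneperiod} for the remaining times, we find $C_1\ge1$ such that
\begin{equation}\label{eq:decay}
h(T^t\mu)\le C_1e^{-2\lambda_\gd t}h(\mu)\qquad(t\ge0,\ h(\mu)<\gep).
\end{equation}
This implies \eqref{eq:attraction}. It remains to take
\[
\cW=\{\mu\in\cA:\ h(T^t\mu)<\gep\text{ for all }t\ge0\}.
\]
This set is forward invariant and contains $\cM$. It is open because, by \eqref{eq:decay}, the condition only needs to be checked on a fixed compact interval of times.
\end{proof}

\section{Proof of Theorem~\ref{th:Gamma}}\label{sec:Gamma}

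\begin{proof}[Proof of Theorem~\ref{th:Gamma}]
The assertions on $\Gamma$ follow from Proposition~\ref{prop:orbit}(1) and (S3). Define
\[
\ell_u=D\Theta(\Gamma_u),\qquad\Pi^c_u\nu=\ell_u(\nu)\,\dot\Gamma_u .
\]
These operators are smooth and periodic in $u$. By \eqref{eq:defTheta}, the isochron map of $X^{r+a}_\theta$ extends that of $X^r_\theta$, so the operators are compatible with the inclusions. Differentiating $\Theta(\Gamma_u)=u$ gives $\ell_u(\dot\Gamma_u)=1$, so $\Pi^c_u$ is a projection onto $\bbR\dot\Gamma_u$. Differentiating \eqref{eq:equivariance} at $\Gamma_u$ gives $\ell_{u+t}\circ\Phi_{u+t,u}=\ell_u$. With \eqref{eq:tangent}, we obtain
\begin{equation}\label{eq:centerformula}
\Pi^c_{u+t}\Phi_{u+t,u}\nu=\ell_u(\nu)\,\dot\Gamma_{u+t}=\Phi_{u+t,u}\Pi^c_u\nu .
\end{equation}
This proves \eqref{eq:commute}. It also proves \eqref{eq:center}, because $u\mapsto\|\dot\Gamma_u\|_{r,\theta}$ is continuous, periodic and positive.

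Next let $\nu\in E^{r+a}_\theta$ and $\mu^\gep=\Gamma_u+\gep\nu$. For each $t\ge0$, we have in $E^{r+a}_\theta$
\[
\lim_{\gep\to0}\frac{T^t\mu^\gep-\Gamma_{\Theta(\mu^\gep)+t}}{\gep}=\Phi_{u+t,u}\nu-\ell_u(\nu)\dot\Gamma_{u+t}=\Phi_{u+t,u}\Pi^s_u\nu .
\]
So \eqref{eq:decay}, applied in $X^{r+a}_\theta$, yields
\[
\|\Phi_{u+t,u}\Pi^s_u\nu\|_{r+a,\theta}\le Ce^{-2\lambda_\gd t}\|\Pi^s_u\nu\|_{r+a,\theta}.
\]
Put $t'=\min(t,1)$. We use this bound up to time $t-t'$, and then \eqref{eq:smoothing} with $\cK=\cM$ for the remaining time $t'$:
\[
\|\Phi_{u+t,u}\Pi^s_u\nu\|_{r,\theta}\le C\,(t')^{-a/2}e^{-2\lambda_\gd(t-t')}\|\Pi^s_u\nu\|_{r+a,\theta}.
\]
The factor on the right is at most $Ct^{-a/2}e^{-\lambda_\gd t}$, which proves \eqref{eq:stable}. Finally, $|\ell_u(\nu)|\le C\|\nu\|_{r+a,\theta}$ uniformly in $u$. Hence \eqref{eq:bounded} follows from \eqref{eq:centerformula} and \eqref{eq:stable}.
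\end{proof}

\appendix

\section{The Ornstein-Uhlenbeck semigroup}\label{app:OU}

For $\theta<1$ the weight $w_\theta$ is not invariant under $P_t$. It is enough to observe that it is subinvariant up to a constant, and to combine this with the classical pointwise gradient bounds.

\begin{proof}[Proof of Proposition~\ref{prop:OU}]
In \eqref{eq:Mehler}, let $x$ be random and independent of $Z$, with density $w_\theta/\int w_\theta$. The argument of $f$ then has independent centered Gaussian coordinates, with variances between $\gs_i^2/k_i$ and $\gs_i^2/(\theta k_i)$. Its density is therefore at most $\theta^{-d/2}w_\theta/\int w_\theta$, and so
\begin{equation}\label{eq:subinvariant}
\int P_t(f^2)\,w_\theta\le\theta^{-d/2}\int f^2\,w_\theta .
\end{equation}

Let $f$ be a polynomial or belong to $C^\infty_b$. Differentiating \eqref{eq:Mehler}, and then integrating by parts in $Z_i$, we get
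\[
\partial_iP_tf(x)=e^{-k_it}P_t\partial_if(x)=\frac{k_i}{\gs_i^2\sqrt{e^{2k_it}-1}}\,\bbE\Big[Z_i\,f\big(e^{-tK}x+(I-e^{-2tK})^{1/2}Z\big)\Big].
\]
Since $e^{2k_it}-1\ge2k_it\,e^{k_it}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:gradient}
|P_tf|^2\le P_t(f^2),\qquad|\nabla P_tf|^2\le Ct^{-1}e^{-2\omega t}P_t(f^2).
\end{equation}
Apply \eqref{eq:gradient} to the derivatives of a polynomial $f$, use $\partial_iP_t=e^{-k_it}P_t\partial_i$, and integrate against $w_\theta$. By \eqref{eq:subinvariant} and (S1), we obtain for integer $r\ge0$
\begin{equation}\label{eq:two}
\|P_tf\|_{H^r_\theta}\le C\|f\|_{H^r_\theta},\qquad\|QP_tf\|_{H^{r+1}_\theta}\le Ct^{-1/2}e^{-\omega t}\|f\|_{H^r_\theta}.
\end{equation}
By density and (S2), these bounds hold for all real $r\ge0$ and all $f\in H^r_\theta$. The semigroup $P_t$ preserves the finite-dimensional space of polynomials of degree at most $n$, and is continuous in $t$ there. By the first bound, it is strongly continuous on $H^r_\theta$. As this is a Hilbert space, the adjoint semigroup $e^{t\cL}$ is strongly continuous too. It preserves mass and fixes $\rho$, because $P_t1=1$ and $\langle\rho,P_tf\rangle=\langle\rho,f\rangle$.

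We claim that, for all $a\ge0$,
\[
\|QP_tf\|_{H^{r+a}_\theta}\le Ct^{-a/2}e^{-\omega t}\|f\|_{H^r_\theta}.
\]
For $a=1$ this is the second bound in \eqref{eq:two}. For $a=0$, use the first bound when $t\le1$ and the second when $t\ge1$. The case $0<a<1$ follows from (S2). The case $a>1$ follows by writing $QP_t=(QP_{t/j})^j$ with $j\ge a$, an identity that holds because $P_t$ preserves constants. Finally, if $\langle\eta,1\rangle=0$, then $\langle e^{t\cL}\eta,f\rangle=\langle\eta,QP_tf\rangle$, and the claim gives \eqref{eq:OU}.
\end{proof}

\end{document}
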